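\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stability and instability of the second-order consistent splitting scheme on domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the BDF2 consistent splitting scheme for incompressible flow on planar domains with corners, where the commutator estimate behind the existing theory fails. On every curvilinear polygon, convex or not, we prove that the scheme for the Stokes equations is stable, uniformly in time, for all time steps below a threshold. For the Navier--Stokes equations we prove second-order convergence of the velocity in $H^1$ and of the pressure in $L^2$. An example shows that the threshold cannot be removed: on polygons containing a fine screen of holes the scheme has exponentially growing solutions.
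\end{abstract}

\section{Introduction}

This paper is concerned with the second-order consistent splitting scheme of Guermond and Shen \cite{GS}. The scheme advances the incompressible Navier--Stokes equations by solving one vector Helmholtz problem and one Poisson problem per time step. It combines the BDF2 formula with linear extrapolation of the pressure, and is closely related to the gauge method \cite{EL} and to the method of Johnston and Liu \cite{JL}. Computations show second-order accuracy for the velocity in $H^1$ and for the pressure in $L^2$. This was recorded as a conjecture in \cite[Section 5]{GMS}, and the stability of the scheme is still described as open in \cite{SMW}. We study it on polygons, which are the domains on which it is usually run.

The first-order version of the scheme was analyzed in \cite{GS}. The second-order version has been examined by normal modes in special geometries \cite{PS,LLP10}. The rigorous theory of higher-order consistent splitting rests on an estimate of Liu, Liu, and Pego \cite{LLP07} for the commutator of the Laplacian and the Leray projection on $C^3$ domains. With it, Huang and Shen \cite{HS1,HS2} proved stability and convergence of modified schemes of orders two to four, in which the time discretization is centered several steps into the future. See \cite{AWZ,AM} for later work on these schemes. Cozzi and Pego \cite{CP} showed that the commutator estimate fails on a large family of planar domains with corners, and polygonal domains are left as an open problem in \cite{HS2}.

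We prove three results for the unmodified scheme. Let $\tau$ denote the time step.
\begin{enumerate}
\item[(i)] On every curvilinear polygon, with reentrant corners and holes allowed, the scheme for the Stokes equations is stable uniformly in time for $\tau\le\tau_0$. The threshold $\tau_0$ depends only on the domain and the viscosity (Theorem \ref{thm:stab}).
\item[(ii)] On the same domains the conjectured $O(\tau^2)$ estimate holds for the Navier--Stokes equations. The solution may be large and may have corner singularities (Theorem \ref{thm:err}).
\item[(iii)] For every $\tau$ there is a polygon on which the scheme has an exponentially growing solution. Thus the scheme is not stable for all time steps and all times (Theorem \ref{thm:unst}).
\end{enumerate}

The plan of the error analysis is taken from Cesmelioglu, Lee, and Rhebergen \cite{CLR}, who, building on \cite{CGPR}, used it for the coupled Navier--Stokes/Biot problem. They estimate the scheme after differencing it in time. This gives a bound on the velocity gradient at each time level, which controls the lagged convective velocity by induction, and the pressure then follows from the inf-sup condition. No elliptic regularity is needed, so the argument survives corners.

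In \cite{CLR} the differenced scheme is estimated by coercivity. An explicit pressure destroys coercivity, and we use generating functions instead, in the manner of Lubich \cite{Lu}. The main difficulty is to exclude unstable modes trapped at a corner. We show that the frequency-domain operator on an infinite sector is Fredholm, so that its singular frequencies are isolated. By scale invariance they also fill whole rays, so there are none. This use of dilations is borrowed from spectral theory \cite{AC}.

Section \ref{sec:problem} states the problem, and Section \ref{sec:scheme} introduces the notation and the scheme. Stability is proved in Section \ref{sec:stab} and the error estimate in Section \ref{sec:err}. Section \ref{sec:ex} contains the unstable example, and Section \ref{sec:concl} concludes.

\section{The Navier--Stokes problem}
\label{sec:problem}

Let $\Omega\subset\R^2$ be a \emph{curvilinear polygon}, that is, a bounded connected Lipschitz domain whose boundary consists of finitely many regular arcs that are $C^1$ up to their endpoints. All interior angles then lie in $(0,2\pi)$. With $J=(0,T)$ and $N(u):=(u\cdot\nabla)u$, we consider
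\begin{equation}
\label{eq:ns}
\partial_tu-\Delta u+N(u)+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega\times J,\qquad u=0\quad\text{on }\partial\Omega\times J,
\end{equation}
where $p$ has mean zero. Dropping $N$ gives the Stokes problem. A general viscosity $\nu$ is reduced to $\nu=1$ by replacing $(t,u,p,f)$ with $(\nu t,u/\nu,p/\nu^2,f/\nu^2)$. Conditions on $\tau$ below are therefore conditions on $\nu\tau$.

\section{Notation, the splitting scheme, and preliminary results}
\label{sec:scheme}

\subsection{Time partitioning}

Let $t_n=n\tau$. For a sequence $(v^n)$ we write $\delta v^n:=v^n-v^{n-1}$ and
\[
d_tv^n:=\frac{\delta v^n}{\tau},\qquad
D_tv^n:=\frac{3v^n-4v^{n-1}+v^{n-2}}{2\tau}=\frac{(\delta+\frac12\delta^2)v^n}{\tau},\qquad
v^{\star,n}:=2v^{n-1}-v^{n-2}=v^n-\delta^2v^n.
\]
Sequences indexed by $n\ge0$ are extended by zero to $n<0$. For a function of time, $v^n:=v(t_n)$.

\subsection{Function spaces and norms}

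Function spaces are complex, and duals consist of antilinear functionals. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. For a domain $D\subset\R^2$ let $V(D):=H_0^1(D)^2$, and recall that $\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2$ on $V(D)$. Let $\QQ_D$ be the orthogonal projection of $L^2(D)^2$ onto
\[
G(D):=\{\nabla q\in L^2(D)^2:\ q\in H^1_{\rm loc}(D)\},
\]
and let $\PP_D:=I-\QQ_D$. We omit $D$ when it is clear. For $z\in\mathbb{C}\setminus\{0\}$ we set
\[
\|v\|_z^2:=|z|\|v\|^2+\|\nabla v\|^2,
\]
and we denote the dual norm by $\|\cdot\|_z^*$.

On $\Omega$, the space $V=V(\Omega)$ carries the norm $\|\nabla v\|$, and $L^2_0$ is the space of $L^2$ functions with mean zero. For $F\in V'$ we also use
\[
|F|_\tau:=\|F\|^*_{1/\tau},\qquad |F|_X:=\sup_{0\ne v\in V}\frac{|\langle F,v\rangle|}{\|v\|^{1/2}\|\nabla v\|^{1/2}}.
\]
For $\tau\le1$ and $a,b\in V$,
\begin{gather}
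|F|_\tau\le\tau^{1/2}\|F\|,\qquad |F|_\tau\le\|F\|_{V'}\le C\tau^{-1/2}|F|_\tau,\qquad \|F\|_{V'}\le C|F|_X,\label{eq:norms}\\
|F|_X\le C\|F\|,\qquad |\nabla q|_X\le C\|q\|_{H^{1/2}},\qquad |(a\cdot\nabla)b|_X\le C\|\nabla a\|\|\nabla b\|.\label{eq:X}
\end{gather}
The bound on $\nabla q$ follows by interpolating between $|(q,\dv v)|\le\|q\|\|\nabla v\|$ and $|(q,\dv v)|\le\|\nabla q\|\|v\|$. The last bound follows from Ladyzhenskaya's inequality, and the others from the definitions and Poincar\'e's inequality. The state of the scheme is measured by
\[
\cE(v,q):=\|v\|+\tau^{1/2}\|\nabla v\|+\tau^{1/2}|\nabla q|_\tau.
\]

On a bounded Lipschitz domain there is a linear operator $\mathcal B:L^2_0\to V$, the Bogovski\u{\i} operator, such that
\begin{equation}
\label{eq:bog}
\dv\mathcal Bq=q,\qquad\|\nabla\mathcal Bq\|\le C\|q\|,\qquad\|\mathcal Bq\|\le C\|q\|_{H^1(\Omega)'};
\end{equation}
see \cite[Theorem 2.5]{GHH}. In particular the inf-sup condition $\|q\|\le C\|\nabla q\|_{V'}$ holds on $L^2_0$.

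We also use the analytic Fredholm theorem \cite[Appendix C]{DZ}: an analytic family of Fredholm operators on a connected open subset of $\mathbb{C}$ that is invertible at one point is invertible outside a discrete set.

\subsection{Forms and their properties}

For $\kappa,z\in\mathbb{C}$ let $\cH:=z-\Delta$ and $\cG:=z\QQ_D-\nabla\dv$. We define $A=A^D_{\kappa,z}:V(D)\to V(D)'$ by $A:=\kappa\cH+(1-\kappa)\cG$, that is,
\begin{equation}
\label{eq:A}
\langle Au,v\rangle=z(\kappa\PP u+\QQ u,v)+\kappa(\curl u,\curl v)+(\dv u,\dv v).
\end{equation}
Its lower bound is
\[
\gamma(D,\kappa,z):=\inf_{0\ne u\in V(D)}\frac{\|Au\|_z^*}{\|u\|_z}.
\]
We record three elementary properties.

\emph{Symmetry.} We have $\langle Au,v\rangle=\langle A\bar v,\bar u\rangle$, so $v$ annihilates the range of $A$ if and only if $A\bar v=0$. Hence $A$ is invertible if it is surjective or if $\gamma>0$. It is Fredholm of index zero if it has closed range and finite-dimensional kernel.

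\emph{Scaling.} For $\lambda>0$ the map $v\mapsto v(\lambda\,\cdot)$ is an isometry from $(V(D),\|\cdot\|_z)$ onto $(V(\lambda^{-1}D),\|\cdot\|_{\lambda^2z})$. It carries the form of $A^D_{\kappa,z}$ into that of $A^{D/\lambda}_{\kappa,\lambda^2z}$.

\emph{G\aa rding's inequality.} If $\kappa\notin(-\infty,0]$, then $\kappa^{1/2}$ and $\kappa^{-1/2}$ have positive real parts. Taking the real part of $\kappa^{-1/2}\langle Av,v\rangle$ shows that $A$ is invertible for $z>0$, and that for every $z\ne0$,
\begin{equation}
\label{eq:gard}
\|v\|_z\le C\big(\|Av\|_z^*+|z|^{1/2}\|v\|\big).
\end{equation}
The constant depends only on $\kappa$ and is locally bounded in $\kappa$.

The parameters relevant to the scheme will lie in
\[
\cK:=\{\kappa\ne0:\ 0\le\arg\kappa<\pi\},\qquad\cS:=\{z\ne0:\ 0\le\arg z\le\pi/2\}.
\]
A \emph{model domain} is the plane or an infinite sector of opening $\omega\in(0,2\pi)$. On a model domain, $\gamma$ does not depend on $|z|$, by scaling.

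\begin{proposition}
\label{prop:half}
If $\kappa\in\cK$, $z\in\cS$, and $D$ is the plane or a half-plane, then $\gamma(D,\kappa,z)>0$.
\end{proposition}
\begin{proof}
We may take $|z|=1$. On the plane, $A=(z-\Delta)(\kappa\PP+\QQ)$ is a Fourier multiplier with the bounded inverse $A_0^{-1}:=(z-\Delta)^{-1}(\kappa^{-1}\PP+\QQ):H^{-1}\to H^1$.

Let $D=\{x_2>0\}$. Call a field on $\R^2$ symmetric if its first component is even and its second is odd in $x_2$. For symmetric fields, $\QQ_{\R^2}$ restricts to $\QQ_D$. Given $F\in V(D)'$, extend it by reflection to a symmetric $\tilde F\in H^{-1}(\R^2)^2$. For $\phi\in H^{-1/2}(\R)$, regarded as a single layer on $\partial D$, put
\[
u:=A_0^{-1}\big(\tilde F+(\phi,0)\big).
\]
Then $u$ is symmetric, so $u_2=0$ on $\partial D$, and $Au=F$ in $D$. The contribution of $\phi$ to the trace of $u_1$ is given by the Fourier multiplier
\[
M(k)=\frac1{2\pi}\int_\R\frac{\kappa^{-1}l^2+k^2}{(k^2+l^2)(z+k^2+l^2)}\,dl=\frac{m+\kappa|k|}{2\kappa m(m+|k|)},\qquad m:=\sqrt{z+k^2}.
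\]
Here $\arg m\in[0,\pi/4]$, so the angle between $m$ and $\kappa$ is at most $\max(\pi/4,\arg\kappa)<\pi$. Therefore $|M(k)|\ge c(1+k^2)^{-1/2}$, and we can choose $\phi$ so that $u_1=0$ on $\partial D$. Thus $A$ is surjective, and hence invertible.
\end{proof}

\begin{proposition}
\label{prop:def}
Let $K$ be a model domain and let $\Phi:\R^2\to\R^2$ satisfy ${\rm Lip}(\Phi-{\rm id})\le\epsilon\le\frac12$. Then $\gamma(\Phi(K),\kappa,z)\ge\gamma(K,\kappa,z)-C\epsilon$, where $C$ depends only on $\kappa$.
\end{proposition}
\begin{proof}
The bijection $v\mapsto v\circ\Phi$ from $V(\Phi(K))$ to $V(K)$ changes $\|v\|_z$ by a factor $1+O(\epsilon)$. It changes the local terms of the form by $O(\epsilon)\|u\|_z\|v\|_z$. The unitary map $v\mapsto(\det\nabla\Phi)^{1/2}v\circ\Phi$ turns $\QQ_{\Phi(K)}$ into the orthogonal projection $\QQ'$ onto $M\,G(K)$, where $M=(\det\nabla\Phi)^{1/2}(\nabla\Phi)^{-T}$. Since $M$ and $M^{-1}$ are within $C\epsilon$ of the identity, both $(I-\QQ')\QQ_K$ and $(I-\QQ_K)\QQ'$ have norm at most $C\epsilon$. Hence $\|\QQ'-\QQ_K\|\le C\epsilon$, and the result follows.
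\end{proof}

We call such a domain $\Phi(K)$ a \emph{deformed model}.

\begin{proposition}
\label{prop:cut}
Let each of $D,D_1,D_2,\dots$ be $\Omega$ or a deformed model. Let $\chi_i$ be real Lipschitz functions with $\sum\chi_i^2\le1$, where $\chi_i$ has compact support in a disc $B_i$ with $D\cap B_i=D_i\cap B_i$. Define
\[
T_i:=\QQ_{D_i}\chi_i-\chi_i\QQ_D,\qquad\beta:=|z|^{-1/2}\Big\|\sum|\nabla\chi_i|^2\Big\|_{L^\infty}^{1/2}.
\]
Then each $T_i:L^2(D)^2\to L^2(D_i)^2$ is compact. If $u\in V(D)$ and $\sum\chi_i^2=1$ on the support of $u$, then
\begin{align}
\|u\|_z&\le(1+\beta)\Big(\sum\|\chi_iu\|_z^2\Big)^{1/2},\label{eq:cut1}\\
\Big(\sum\big(\|A^{D_i}(\chi_iu)\|_z^*\big)^2\Big)^{1/2}&\le(1+\beta)\|A^Du\|_z^*+C\beta\|u\|_z+|1-\kappa|\Big(|z|\sum\|T_iu\|^2\Big)^{1/2},\label{eq:cut2}
\end{align}
where $C$ depends only on $\kappa$.
\end{proposition}
\begin{proof}
We have
\begin{equation}
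\label{eq:T}
T_i=\QQ_{D_i}\chi_i\PP_D-\PP_{D_i}\chi_i\QQ_D.
\end{equation}
If $\QQ_Du=\nabla q$, then $\chi_iq\in H^1(D_i)$, and so $\PP_{D_i}\chi_i\QQ_Du=-\PP_{D_i}(q\nabla\chi_i)$. Normalize $q$ to have mean zero on a fixed disc in $D$. The inequality of Poincar\'e and Rellich's theorem then show that the second term of \eqref{eq:T} is compact. The first term is the adjoint of an operator of the same type.

For $v_i\in V(D_i)$, the pointwise Cauchy--Schwarz inequality gives
\[
\Big\|\sum\chi_iv_i\Big\|_z\le(1+\beta)\Big(\sum\|v_i\|_z^2\Big)^{1/2}.
\]
The choice $v_i=\chi_iu$ proves \eqref{eq:cut1}. By the product rule,
\[
\langle A^{D_i}(\chi_iu),v_i\rangle=\langle A^Du,\chi_iv_i\rangle+(1-\kappa)z(T_iu,v_i)+R_i,\qquad
|R_i|\le C\int|\nabla\chi_i|\big(|u||\nabla v_i|+|\nabla u||v_i|\big).
\]
Summing over $i$ and taking the supremum over $\sum\|v_i\|_z^2\le1$ proves \eqref{eq:cut2}.
\end{proof}

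\subsection{The splitting scheme}

Let $(u_\tau^j,p_\tau^j)\in V\times L^2_0$ be given for $j=0,1$. For $n\ge2$ the scheme of \cite{GS} determines $u_\tau^n\in V$, $\psi^n\in H^1(\Omega)\cap L^2_0$, and $p_\tau^n\in L^2_0$, in this order, from
\begin{subequations}
\label{eq:scheme}
\begin{align}
D_tu_\tau^n-\Delta u_\tau^n+\nabla p_\tau^{\star,n}&=f^n-2N(u_\tau^{n-1})+N(u_\tau^{n-2})&&\text{in }V',\\
(\nabla\psi^n,\nabla q)&=(D_tu_\tau^n,\nabla q)&&\forall q\in H^1(\Omega),\\
p_\tau^n&=p_\tau^{\star,n}+\psi^n-\dv u_\tau^n.
\end{align}
\end{subequations}
Each step is uniquely solvable. Since $\nabla\psi^n=\QQ D_tu_\tau^n$, we are led to the following linear scheme. Given $F^n\in V'$ and $g^n\in L^2_0$, find $(v^n,q^n)\in V\times L^2_0$ such that, for all $n\ge0$,
\begin{equation}
\label{eq:lin}
D_tv^n-\Delta v^n+\nabla q^{\star,n}=F^n,\qquad\nabla\delta^2q^n=\QQ D_tv^n-\nabla\dv v^n+\nabla g^n.
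\end{equation}
Adding the two equations gives
\begin{equation}
\label{eq:press}
\nabla q^n=F^n+\nabla g^n-\PP D_tv^n+\Delta v^n-\nabla\dv v^n.
\end{equation}
Arbitrary starting values fit into \eqref{eq:lin} if we use it to define $F^n$ and $g^n$ for $n=0,1$. By \eqref{eq:norms}, these data satisfy
\begin{equation}
\label{eq:start}
|F^n|_\tau+|\nabla g^n|_\tau\le C\tau^{-1/2}\big(\cE(v^0,q^0)+\cE(v^1,q^1)\big),\qquad n=0,1.
\end{equation}

For $|\zeta|<1$ we put
\begin{equation}
\label{eq:symb}
\xi:=1-\zeta,\qquad\kappa:=\xi^2,\qquad z:=(\xi+\tfrac12\xi^2)/\tau,\qquad A(\zeta):=A^\Omega_{\kappa,z}.
\end{equation}
Then $\re\xi>\frac12|\xi|^2$. It follows that $\kappa\notin(-\infty,0]$, $\re z>0$, and $|\xi|\le\tau|z|\le2|\xi|$. Moreover, $\im\kappa$ and $\im z$ have the same sign as $\im\xi$.

If only finitely many data are nonzero, the solution of \eqref{eq:lin} grows at most geometrically. The series $\hat v(\zeta)=\sum v^n\zeta^n$ and $\hat q(\zeta)=\sum q^n\zeta^n$ then converge for small $|\zeta|$ and satisfy $\cH\hat v+(1-\kappa)\nabla\hat q=\hat F$ and $\kappa\nabla\hat q=\cG\hat v+\nabla\hat g$. Eliminating $\hat q$ gives
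\begin{equation}
\label{eq:gen}
A(\zeta)\hat v=\kappa\hat F-(1-\kappa)\nabla\hat g.
\end{equation}

\section{Stability}
\label{sec:stab}

Our aim is to invert $A(\zeta)$ on the whole unit disc. The first lemma shows that this is a local problem when $|z|$ is large. It is essential that the constant $c_1$ does not depend on the covering.

\begin{lemma}[Localization]
\label{lem:loc}
Fix $\kappa\in\cK$ and $\sigma\in\cS$ with $|\sigma|=1$. Let $D$ be $\Omega$ or a sector, and let $E\subset\overline D$ be compact and covered by finitely many open discs $B_i$. Suppose that $D\cap B_i=D_i\cap B_i$, where $D_i$ is a deformed model with $\gamma(D_i,\kappa,s\sigma)\ge\gamma_0>0$ for all $s>0$. Then, for $z=s\sigma$ with $s$ sufficiently large,
\[
\|A^D_{\kappa,z}u\|_z^*\ge c_1\gamma_0\|u\|_z\qquad\text{for all }u\in V(D)\text{ supported in }E,
\]
where $c_1>0$ depends only on $\kappa$.
\end{lemma}
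\begin{proof}
Suppose that $s_j\to\infty$ and that $u_j$ is supported in $E$, with $\|u_j\|_{z_j}=1$ and $\|Au_j\|_{z_j}^*\le\epsilon$, where $z_j=s_j\sigma$. Along a subsequence, $U_j:=s_j^{1/2}u_j$ converges weakly in $L^2$ to some $U$. Testing with $s_j^{-1/2}\varphi$, where $\varphi\in C_c^\infty(D)^2$, and letting $j\to\infty$ gives $|(\kappa\PP U+\QQ U,\varphi)|\le\epsilon\|\varphi\|$. Hence $\min(1,|\kappa|)\|U\|\le\epsilon$.

Choose $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i^2\le1$ and with equality on $E$, and apply Proposition \ref{prop:cut}. Here $\beta\to0$, and $T_iU_j\to T_iU$ by compactness. Also $\|T_iU\|\le\|\chi_iU\|+\|\chi_i\QQ U\|$, so $\sum\|T_iU\|^2\le4\|U\|^2$. In the limit, \eqref{eq:cut1} and \eqref{eq:cut2} give
\[
\gamma_0\le\epsilon+2|1-\kappa|\|U\|\le\Big(1+\frac{2|1-\kappa|}{\min(1,|\kappa|)}\Big)\epsilon=:\frac{\epsilon}{2c_1}.
\]
This is impossible for $\epsilon=c_1\gamma_0$.
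\end{proof}

The next lemma shows that a corner traps no unstable mode.

\begin{lemma}[Sectors]
\label{lem:sector}
If $K$ is a sector, $\kappa\in\cK$, and $z\in\cS$, then $\gamma(K,\kappa,z)>0$.
\end{lemma}
\begin{proof}
We first show that $A=A^K_{\kappa,z}$ is Fredholm. By scaling we may take $|z|=1$. Place the vertex at the origin. Let $\eta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\eta(t)=0$ otherwise. For $L\ge2$ and an integer $j_0\ge0$, to be chosen below, put $t=L^{-1}\log|x|$ and
\[
\chi_{j_0}:=\eta\big(\max(t-j_0,0)\big),\qquad\chi_j:=\eta(t-j)\quad(j>j_0).
\]
Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le\pi^2/(2L|x|)^2$, and all $\nabla\chi_j$ vanish for $|x|<1$. We apply Proposition \ref{prop:cut} with $D_j=D=K$, so that $\beta\le\pi/(2L)$.

To estimate the operators $T_j$, let $\nabla q\in G(K)$ and write $q=\bar q(|x|)+q'$, where $\bar q$ is the angular mean. Poincar\'e's inequality in the angle gives $\||x|^{-1}q'\|\le2\|\nabla q\|$. The field $\chi_j\nabla\bar q$ is the gradient of a radial function, so
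\[
\PP(\chi_j\nabla q)=-\PP(q'\nabla\chi_j).
\]
Consequently, for all $u,v_j\in L^2(K)^2$,
\[
\sum\|\PP\chi_j\QQ u\|^2\le\frac{\pi^2}{L^2}\|u\|^2,\qquad\Big\|\sum\PP\chi_j\QQ v_j\Big\|^2\le\frac{\pi^2}{L^2}\sum\|v_j\|^2.
\]
By duality the second inequality bounds $\sum\|\QQ\chi_j\PP u\|^2$. With \eqref{eq:T} we obtain $\sum\|T_ju\|^2\le4\pi^2L^{-2}\|u\|^2$.

For $j>j_0$, the function $x\mapsto(\chi_ju)(e^{Lj}x)$ is supported in $E:=\overline K\cap\{e^{-L}\le|x|\le e^L\}$, and this dilation replaces $z$ by $e^{2Lj}z$. Near each point of $E$ the sector coincides with the plane or a half-plane. By Proposition \ref{prop:half} and Lemma \ref{lem:loc}, there is a $c>0$, independent of $L$, such that
\[
\|A(\chi_ju)\|_z^*\ge c\|\chi_ju\|_z\qquad\text{for all }j>j_0,
\]
provided $j_0$ is large enough in terms of $L$. For $j=j_0$ we use \eqref{eq:gard}. Inserting these bounds in \eqref{eq:cut1} and \eqref{eq:cut2} gives
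\[
\|u\|_z\le C\big(\|Au\|_z^*+L^{-1}\|u\|_z+\|\chi_{j_0}u\|\big),
\]
with $C$ independent of $L$ and $j_0$. We fix $L\ge2C$ and then $j_0$. The map $u\mapsto\chi_{j_0}u$ is compact from $V(K)$ to $L^2(K)^2$. Hence $A$ has closed range and finite-dimensional kernel, and by symmetry it is Fredholm.

The family $z\mapsto A^K_{\kappa,z}$ is analytic, and the set on which it is Fredholm is open. Let $O$ be the component of this set that contains $\cS$. The operator is invertible at $z=1$, so the points of $O$ at which it is not invertible form a discrete set. If some $z\in\cS$ were such a point, then by scaling so would be $sz$ for every $s>0$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:large}
For every compact $\cK_0\subset\cK$ there are $R,c>0$ such that $\gamma(\Omega,\kappa,z)\ge c$ whenever $\kappa\in\cK_0$, $z\in\cS$, and $|z|\ge R$.
\end{lemma}
\begin{proof}
By \eqref{eq:A}, $\gamma(\Omega,\kappa,s\sigma)$ is Lipschitz continuous in $\kappa\in\cK_0$ and in $\sigma$ on the unit circle, uniformly in $s$. By compactness it suffices to show that $\liminf_{s\to\infty}\gamma(\Omega,\kappa,s\sigma)>0$ for fixed $\kappa$ and $\sigma$.

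At a boundary point with interior angle $\omega$, take the point as origin and the interior bisector as the positive $x_2$-axis. Locally $\Omega$ is then given by $x_2>\cot(\omega/2)|x_1|+\varphi(x_1)$, with $\varphi\in C^1$ and $\varphi'(0)=0$. Thus, in a small disc, $\Omega$ coincides with $\Phi(K)$, where $K$ is a sector, $\Phi(x)=(x_1,x_2+\tilde\varphi(x_1))$, and $\tilde\varphi$ has a Lipschitz constant as small as we wish. By Lemma \ref{lem:sector} and Proposition \ref{prop:def}, we can choose the disc so that $\gamma(\Phi(K),\kappa,s\sigma)\ge\frac12\gamma(K,\kappa,\sigma)>0$ for all $s$. At interior points the model is the plane. We take a finite subcover and apply Lemma \ref{lem:loc} with $E=\overline\Omega$.
\end{proof}

We now return to the parameters \eqref{eq:symb}. Near $\zeta=1$ we use \eqref{eq:bog}, as in the uniform inf-sup condition of \cite{MSW}.

\begin{lemma}
\label{lem:res}
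There are $\tau_0\in(0,1]$ and $C$, depending only on $\Omega$, such that $A(\zeta)$ is invertible for $\tau\le\tau_0$ and $|\zeta|<1$. If $A(\zeta)u=\kappa F+G$, where $F,G\in V'$ and $G$ vanishes on divergence-free fields, then
\begin{equation}
\label{eq:res}
\|u\|_z\le C\big(\|F\|_z^*+\|G\|_z^*\big).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:res}, since the case $G=0$ gives $\gamma>0$. Put $u_1:=\mathcal B\dv u$, $u_0:=u-u_1$, and $n_u^2:=|z|\|\QQ u\|^2+\|\dv u\|^2$. Since $\|\dv u\|_{H^1(\Omega)'}\le\|\QQ u\|$, \eqref{eq:bog} gives $\|u_1\|_z\le Cn_u$. Also $\dv u_0=0$ and $\QQ u_0=0$. Because $\re z>0$, we have $|za+b|\ge2^{-1/2}(|z|a+b)$ for $a,b\ge0$.

Testing with $u_0$ and dividing by $\kappa$ gives $\langle\cH u,u_0\rangle=\langle F,u_0\rangle$. Hence $\|u\|_z\le C(\|F\|_z^*+n_u)$. Testing with $u_1$ gives
\[
(1-\kappa)\big(z\|\QQ u\|^2+\|\dv u\|^2\big)=\langle\kappa F+G-\kappa\cH u,u_1\rangle,
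\]
so $n_u\le C(\|F\|_z^*+\|G\|_z^*+|\kappa|\|u\|_z)$ if $|\kappa|\le\frac12$. These two bounds prove \eqref{eq:res} for $|\xi|\le\xi_0$, where $\xi_0>0$ depends only on $\Omega$.

Now let $|\xi|\ge\xi_0$. By complex conjugation we may assume that $\im\xi\ge0$. Since $\re\xi\ge\frac12\xi_0^2$ and $|\xi|\le2$, the parameter $\kappa$ lies in a fixed compact subset of $\cK$. Furthermore $z\in\cS$ and $|z|\ge\xi_0/\tau$. Lemma \ref{lem:large} gives \eqref{eq:res} for $\tau\le\xi_0/R$.
\end{proof}

\begin{lemma}[Response to an impulse]
\label{lem:imp}
Let $\tau\le\tau_0$, and let $(v^n,q^n)$ solve \eqref{eq:lin} with $(F^0,g^0)=(F,g)$ and zero data for $n\ge1$. Then, for all $n\ge0$,
\begin{align}
\|v^n\|+t_{n+1}^{1/2}\|\nabla v^n\|&\le C\tau^{1/2}\big(|F|_\tau+|\nabla g|_\tau\big),\label{eq:imp1}\\
\|v^n\|+t_{n+1}^{1/2}\|\nabla v^n\|&\le C\tau\,t_{n+1}^{-1/4}\big(|F|_X+|\nabla g|_X\big).\label{eq:imp2}
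\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:gen} and Lemma \ref{lem:res}, $\hat v$ is analytic in the unit disc. Differentiating \eqref{eq:gen} in $\zeta$ gives
\[
A(\zeta)\hat v'=\kappa\Big[\frac{\kappa'}{\kappa}\big(F+\nabla g-\cH\hat v+\cG\hat v\big)-z'\hat v\Big]-(1-\kappa)z'\QQ\hat v.
\]
Here $|\kappa'/\kappa|=2/|\xi|$ and $|z'|\le3|z|/|\xi|$, and the last term vanishes on divergence-free fields. Two applications of \eqref{eq:res} yield
\begin{equation}
\label{eq:der}
\|\hat v\|_z+|\xi|\|\hat v'\|_z\le C\big(\|F\|_z^*+\|\nabla g\|_z^*\big).
\end{equation}

Suppose that $k(\zeta)=\sum k_n\zeta^n$ takes values in a Hilbert space and satisfies $\|k\|+|\xi|\|k'\|\le M|\xi|^{-\alpha}$ in the unit disc, with $0<\alpha\le1$. Then
\begin{equation}
\label{eq:coef}
\|k_n\|\le CM(n+1)^{\alpha-1}.
\end{equation}
For $n=0$, take $\zeta=0$. For $n\ge1$, apply Cauchy's formula to $k'$ on the circle $\zeta=\exp(-1/n+i\theta)$, $|\theta|\le\pi$. There $|\xi|\ge c(1/n+|\theta|)$, and so $n\|k_n\|\le CMn^\alpha$.

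Since $|\xi|\le\tau|z|$ and $|\xi|\le2$, we have
\[
\|F\|_z^*\le C|\xi|^{-1/2}|F|_\tau,\qquad\|F\|_z^*\le(\tau/|\xi|)^{1/4}|F|_X,\qquad\|v\|\le(\tau/|\xi|)^{1/2}\|v\|_z.
\]
We combine these bounds with \eqref{eq:der} and apply \eqref{eq:coef} to $\hat v$ and $\nabla\hat v$. The exponents $\alpha=1$ and $\alpha=\frac12$ give \eqref{eq:imp1}. The exponents $\alpha=\frac34$ and $\alpha=\frac14$ give \eqref{eq:imp2}.
\end{proof}

We can now prove stability.

\begin{theorem}[Stability]
\label{thm:stab}
Let $\Omega$ be a curvilinear polygon. There are $\tau_0>0$ and $C$, depending only on $\Omega$, such that the following holds for the scheme \eqref{eq:scheme} without the convective term, for all $\tau\le\tau_0$ and all $n\ge2$. If $f=0$, then
\begin{equation}
\label{eq:stab1}
\cE(u_\tau^n,p_\tau^n)+t_n^{1/2}\|\nabla u_\tau^n\|\le C\big(\cE(u_\tau^0,p_\tau^0)+\cE(u_\tau^1,p_\tau^1)\big).
\end{equation}
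If the starting values vanish, then
\begin{equation}
\label{eq:stab2}
\sum_{k=2}^n\|\nabla u_\tau^k\|^2\le C\sum_{k=2}^n\|f^k\|_{V'}^2.
\end{equation}
\end{theorem}
\begin{proof}
If $f=0$, the solution is the sum of the responses to impulses at levels $0$ and $1$. The velocity terms in \eqref{eq:stab1} are bounded by \eqref{eq:start} and \eqref{eq:imp1}. By \eqref{eq:press} and \eqref{eq:norms},
\[
\tau^{1/2}|\nabla p_\tau^n|_\tau\le\tau\|D_tu_\tau^n\|+2\tau^{1/2}\|\nabla u_\tau^n\|,
\]
which completes the proof of \eqref{eq:stab1}.

For \eqref{eq:stab2} we may set $f^k=0$ for $k>n$. Then \eqref{eq:gen} and \eqref{eq:res} give $\|\nabla\hat u_\tau(\zeta)\|\le C\|\hat f(\zeta)\|_{V'}$ for $|\zeta|<1$. We apply Parseval's identity on circles whose radii tend to one.
\end{proof}

\section{Error analysis}
\label{sec:err}

We assume that the solution of \eqref{eq:ns} satisfies
\begin{equation}
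\label{eq:reg}
u\in W^{4,\infty}(J;L^2(\Omega)^2)\cap W^{3,\infty}(J;W^{1,3}_0(\Omega)^2),\qquad p\in W^{3,\infty}(J;H^{1/2}(\Omega)),\qquad\partial_t^2p(0)\in H^1(\Omega).
\end{equation}
For $t>0$ this allows the singularities $u\sim r^\lambda$, $p\sim r^{\lambda-1}$ with $\lambda>\frac12$ that occur at reentrant corners. Let $e_u^n:=u^n-u_\tau^n$ and $e_p^n:=p^n-p_\tau^n$. We require the starting values to satisfy
\begin{equation}
\label{eq:init}
\cE(e_u^0,e_p^0)+\cE(e_u^1,e_p^1)\le C_0\tau^3.
\end{equation}
This holds for exact starting values. By \eqref{eq:norms} it also holds if level $0$ is exact and
\[
u_\tau^1=u(0)+\tau\partial_tu(0)+\tfrac12\tau^2\partial_t^2u(0),\qquad p_\tau^1=p(0)+\tau\partial_tp(0).
\]
In this section, constants may depend on $\Omega$, $T$, $C_0$, and the norms in \eqref{eq:reg}.

The next lemma gives the error equations and bounds their time differences.

\begin{lemma}[Error equations]
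\label{lem:erreq}
The pair $(e_u^n,e_p^n)$ solves \eqref{eq:lin} with data $(F^n,g^n)$, and $(d_te_u^n,d_te_p^n)$ solves \eqref{eq:lin} with data $(d_tF^n,d_tg^n)$. Let $w^n:=d_te_u^n$, and suppose that $\|\nabla e_u^k\|\le1$ for all $k<n$. Then
\begin{align}
|d_tF^n|_\tau+|\nabla d_tg^n|_\tau&\le C\tau^{3/2}&&(0\le n\le2),\label{eq:d1}\\
|d_tF^n|_X+|\nabla d_tg^n|_X&\le C\Big(\tau^2+\sum_{i=1}^2\|\nabla w^{n-i}\|+\sum_{i=1}^3\|\nabla e_u^{n-i}\|\Big)&&(n\ge3),\label{eq:d2}\\
\|F^n\|_{V'}+\|\nabla g^n\|_{V'}&\le C\big(\tau^2+\|\nabla e_u^{n-1}\|+\|\nabla e_u^{n-2}\|\big)&&(n\ge2).\label{eq:d3}
\end{align}
\end{lemma}
\begin{proof}
For $n=0,1$ the data are defined by \eqref{eq:lin}. For $n\ge2$, we insert the exact solution in \eqref{eq:scheme} and use $\QQ D_tu^n=0$ and $\dv u^n=0$. This gives $g^n=\delta^2p^n$ and $F^n=R^n-2b^{n-1}+b^{n-2}$, where
\begin{align*}
R^n&:=(D_tu^n-\partial_tu^n)-\delta^2N(u)^n-\nabla\delta^2p^n,\\
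b^n&:=N(u^n)-N(u_\tau^n)=(u^n\cdot\nabla)e_u^n+(e_u^n\cdot\nabla)u^n-(e_u^n\cdot\nabla)e_u^n.
\end{align*}
With the extension by zero, \eqref{eq:lin} commutes with $d_t$. This proves the first assertion.

Since $W^{1,3}(\Omega)\subset L^\infty(\Omega)$, we have $N(u)\in W^{3,\infty}(J;L^2(\Omega)^2)$. Taylor's theorem and \eqref{eq:X} then show that $R^n$ and $\nabla g^n$ for $n\ge2$, and $d_tR^n$ and $\nabla d_tg^n$ for $n\ge3$, are $O(\tau^2)$ in $|\cdot|_X$. For $k<n$, \eqref{eq:X} and the discrete product rule give
\[
|b^k|_X\le C\|\nabla e_u^k\|,\qquad|d_tb^k|_X\le C\big(\|\nabla w^k\|+\|\nabla e_u^k\|+\|\nabla e_u^{k-1}\|\big)\quad(k\ge1).
\]
This proves \eqref{eq:d2} and \eqref{eq:d3}.

For \eqref{eq:d1} it suffices to show that $|F^n|_\tau+|\nabla g^n|_\tau\le C\tau^{5/2}$ for $n\le2$. For $n=0,1$ this follows from \eqref{eq:start} and \eqref{eq:init}. For $n=2$, the first two terms of $R^n$ are $O(\tau^2)$ in $L^2$, and $\delta^2p^n=\tau^2\partial_t^2p(0)+O(\tau^3)$ with the remainder measured in $L^2$. Also $\|b^j\|_{V'}\le C\tau^{5/2}$ for $j=0,1$. The bound follows from \eqref{eq:norms} and $\partial_t^2p(0)\in H^1(\Omega)$.
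\end{proof}

\begin{theorem}[Error estimate]
\label{thm:err}
Let $\Omega$ be a curvilinear polygon, and assume \eqref{eq:reg} and \eqref{eq:init}. There are $\tau_1>0$ and $C$ such that, for $\tau\le\tau_1$, the solution of \eqref{eq:scheme} satisfies
\[
\max_{0\le t_n\le T}\Big(\|u(t_n)-u_\tau^n\|_{H^1(\Omega)}+\|p(t_n)-p_\tau^n\|+\|d_te_u^n\|\Big)\le C\tau^2.
\]
The same holds for the Stokes problem.
\end{theorem}
\begin{proof}
Let $\lambda\ge1$ be a constant to be chosen, and assume that $\tau\le\min(\tau_0,1/\lambda)$. Define
\[
Y_n:=\max_{0\le k\le n}\exp(-\lambda t_k)\big(\|w^k\|+t_{k+1}^{1/2}\|\nabla w^k\|\big).
\]
Since $e_u^k=\tau\sum_{i=0}^kw^i$, a bound on the differenced errors controls the velocity gradient at every level:
\begin{equation}
\label{eq:sum}
\|\nabla e_u^k\|\le2t_{k+1}^{1/2}\exp(\lambda t_k)Y_n,\qquad k\le n.
\end{equation}

We prove by induction that $\|\nabla e_u^n\|\le1$. For $n=0,1$ and small $\tau$ this follows from \eqref{eq:init}. Let $n\ge2$ and assume the bound at all earlier levels. By \eqref{eq:d2} and \eqref{eq:sum},
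\[
|d_tF^k|_X+|\nabla d_tg^k|_X\le C\big(\tau^2+t_k^{-1/2}\exp(\lambda t_k)Y_n\big),\qquad3\le k\le n.
\]
For $\ell\le n$, $w^\ell$ is the sum of the responses to the impulses $(d_tF^k,d_tg^k)$ with $k\le\ell$. We use \eqref{eq:imp1} and \eqref{eq:d1} for $k\le2$, and \eqref{eq:imp2} for $k\ge3$. This gives
\[
\|w^\ell\|+t_{\ell+1}^{1/2}\|\nabla w^\ell\|\le C\tau^2+Ct_{\ell+1}^{1/2}\,\tau\sum_{k=3}^\ell t_{\ell+1-k}^{-3/4}\big(\tau^2+t_k^{-1/2}\exp(\lambda t_k)Y_n\big).
\]
Because $\lambda\tau\le1$, we have $\exp(-\lambda t_{\ell-k})\le C(\lambda t_{\ell+1-k})^{-1/8}$. Furthermore,
\[
\tau\sum_{k=1}^\ell t_{\ell+1-k}^{-7/8}t_k^{-1/2}\le Ct_{\ell+1}^{-3/8}.
\]
Multiplying by $\exp(-\lambda t_\ell)$ and maximizing over $\ell$, we obtain
\[
Y_n\le C\tau^2+C\lambda^{-1/8}Y_n,
\]
with $C$ independent of $n$, $\tau$, and $\lambda$. We fix $\lambda$ so that the last term can be absorbed. Then $Y_n\le C\tau^2$, and \eqref{eq:sum} gives $\|\nabla e_u^n\|\le C\tau^2$, with $C$ independent of $n$. This is at most one for $\tau\le\tau_1$, which closes the induction and proves both velocity estimates.

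For $n\ge2$ we have $D_te_u^n=\frac32w^n-\frac12w^{n-1}$. The inf-sup condition, \eqref{eq:press}, and \eqref{eq:d3} now give
\[
\|e_p^n\|\le C\big(\|F^n\|_{V'}+\|\nabla g^n\|_{V'}+\|D_te_u^n\|+\|\nabla e_u^n\|\big)\le C\tau^2.
\]
For $n=0,1$ the pressure bound follows from \eqref{eq:init} and \eqref{eq:norms}. For the Stokes problem the proof is the same, with the terms involving $N$ omitted.
\end{proof}

\section{An unstable example}
\label{sec:ex}

We now show that a threshold on $\tau$ is necessary in Theorem \ref{thm:stab}. A fine row of small obstacles acts as a wall for a Dirichlet problem but is invisible to a Neumann problem, as in \cite{RT}. The velocity step and the pressure step of \eqref{eq:scheme} then see different domains.

Let $B:=\{|x|<2\}$, $\Sigma:=\{|x|=1\}$, and $\Omega_\infty:=B\setminus\Sigma$. We define $A_\infty(\zeta)$ on $V_\infty:=H_0^1(\Omega_\infty)^2$ by \eqref{eq:A} and \eqref{eq:symb}, with the projections $\PP_B$ and $\QQ_B$ of the whole disc.

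\begin{lemma}
\label{lem:ideal}
There is a $c>0$ such that, for all sufficiently small $\tau$, the operator $A_\infty(\zeta_0)$ has a nontrivial kernel for some $\zeta_0$ with $|\zeta_0|\le1-2c\tau^{1/5}$.
\end{lemma}
\begin{proof}
Let $|\zeta|<1$ with $\kappa\ne1$, and let $0\ne a\in\mathbb{C}^3$. In polar coordinates, define the piecewise harmonic function
\[
q:=a_1re^{i\theta}\quad(r<1),\qquad q:=(a_2r+a_3r^{-1})e^{i\theta}\quad(1<r<2).
\]
In each component of $\Omega_\infty$ let $U$ solve $\Delta U=zU$ with boundary values $z^{-1}\nabla q$. Then $u:=U-z^{-1}\nabla q$ lies in $V_\infty$ and satisfies $\cH u=-\nabla q$, so $u\ne0$. The function $\Theta:=\dv u=\dv U$ satisfies $\Delta\Theta=z\Theta$. Hence
\[
\psi:=z^{-1}\Big(\Theta+\frac{\kappa}{1-\kappa}q\Big)
\]
satisfies $\Delta\psi=\dv u$ in $\Omega_\infty$. Suppose that $\psi$ and $\partial_r\psi$ are continuous across $\Sigma$ and that $\partial_r\psi=0$ on $\partial B$. Then $\nabla\psi=\QQ_Bu$, so $(1-\kappa)\cG u=\kappa\nabla q$ in $\Omega_\infty$, and therefore $A_\infty(\zeta)u=0$. By rotational symmetry, $\psi$ is $e^{i\theta}$ times a radial function. The three conditions thus form a $3\times3$ linear system for $a$, with coefficients analytic in $\zeta$.

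Let $m:=\sqrt z$, so that $|\arg m|\le\pi/4$, and let $|m|\to\infty$. Suppose that $\Delta Y=m^2Y$ in $\Omega_\infty$ and that the one-sided boundary values of $Y$ are trigonometric polynomials of degree at most two. The standard expansions of the modified Bessel functions $I_\ell$ and $K_\ell$, $\ell\le2$, give
\[
\partial_nY=mY+O\big(\|Y\|_{L^\infty(\partial\Omega_\infty)}\big)\qquad\text{on }\partial\Omega_\infty,
\]
where $n$ is the outward normal of the component concerned. We apply this first to the Cartesian components of $U$ and then to $\Theta$. The tangential derivatives of $U$ are $O(|a||m|^{-2})$, so on $\partial\Omega_\infty$,
\[
m\Theta=\partial_nq+O(|a|/|m|),\qquad\partial_n\Theta=\partial_nq+O(|a|/|m|).
\]
Put $\mu:=m\kappa/(1-\kappa)$ and suppose that $\mu$ stays bounded. We multiply the three conditions by $mz$, $z$, and $z$, respectively. Up to $O(|a|/|m|)$, they become
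\[
-a_1-a_2+a_3+\mu(-a_1+a_2+a_3)=0,\qquad-a_1+a_2-a_3=0,\qquad a_2-\tfrac14a_3=0.
\]
The last two equations have the solution space spanned by $(-3,1,4)$, at which the first expression equals $6+8\mu$. The determinant of the system is therefore $c_2(\mu+\frac34)+O(1/|m|)$ for some constant $c_2\ne0$.

Now set $\xi=\tau^{1/5}y$, with $y$ in a small disc about $y_0:=(3/4)^{2/5}e^{2\pi i/5}$. Since $\re y_0>0$, we have $|\zeta|\le1-2c\tau^{1/5}$ on this disc for some $c>0$ and all small $\tau$. As $\tau\to0$, $|m|\to\infty$ and $\mu\to y^{5/2}$ uniformly. Since $y_0^{5/2}=-\frac34$, Hurwitz's theorem gives a zero of the determinant in the disc.
\end{proof}

\begin{theorem}[Instability]
\label{thm:unst}
There is a $c>0$ with the following property. For every sufficiently small $\tau$ there is a connected polygon $\Omega\subset B$, with holes, on which the scheme \eqref{eq:scheme}, with $f=0$ and without the convective term, has a solution
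\[
(u_\tau^n,p_\tau^n)=\zeta^{-n}(u,p),\qquad u\ne0,\qquad0<|\zeta|\le1-c\tau^{1/5}.
\]
In particular, the scheme has a real solution that grows exponentially. By scaling, every $\tau>0$ is unstable on some polygon.
\end{theorem}
\begin{proof}
Fix $\tau$ and $\zeta_0$ as in Lemma \ref{lem:ideal}. For large $j$, let $x_1,\dots,x_j$ be equally spaced points of $\Sigma$. Let $\Omega_j$ be a regular $j$-gon inscribed in $B$, with the closed squares of side $1/j$ centered at the $x_i$ removed. We write $V_j:=V(\Omega_j)$, $\QQ_j:=\QQ_{\Omega_j}$, and $A_j(\zeta)$ for the operator on $\Omega_j$. Functions on $\Omega_j$ are extended by zero to $B$. The following three facts hold.

(a) \emph{Every $\varphi\in C_c^\infty(\Omega_\infty)^2$ lies in $V_j$ for large $j$.} This is immediate.

(b) \emph{If $v_j\in V_j$ converges weakly in $H^1(B)^2$, then the limit lies in $V_\infty$.} The discs of radius $4/j$ about the $x_i$ have bounded overlap and cover the annulus $\{\,|r-1|<1/j\}$. On each of them $v_j$ vanishes on a fixed fraction of the area. Poincar\'e's inequality and the scaled trace inequality give $\|v_j\|_{L^2(\Sigma)}^2\le Cj^{-1}\|\nabla v_j\|^2\to0$.

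(c) \emph{$\QQ_j\to\QQ_B$ strongly in $L^2(B)^2$.} For $v\in G(B)$ we have $\QQ_jv=1_{\Omega_j}v\to v$. The fields $v=\nabla^\perp\phi$ with $\phi\in C_c^\infty(B)$ are dense in the range of $\PP_B$. Let $\eta$ be smooth, equal to one for $|x|\le1$, and zero for $|x|\ge2$, and put
\[
\phi_j:=\phi-\sum_i\eta\big(j(x-x_i)\big)\big(\phi-\phi(x_i)\big).
\]
For large $j$, $\nabla^\perp\phi_j$ is divergence free and compactly supported in $\Omega_j$, and $\|\nabla(\phi_j-\phi)\|^2\le C/j$. Hence $\QQ_jv\to0$.

For $|\zeta|<1$, the operator $A_\infty(\zeta)$ is a compact perturbation of an invertible one, and $A_\infty(0)=\cH$ is invertible. We can therefore choose a closed disc $Z\subset\{0<|\zeta|<1-c\tau^{1/5}\}$, centered at $\zeta_0$, such that $A_\infty$ is invertible on $\partial Z$.

We claim that $A_j(\zeta)^{-1}$ exists and is bounded uniformly for $\zeta\in\partial Z$ and large $j$. If not, then along a subsequence there are $\zeta_j\to\zeta\in\partial Z$ and $v_j\in V_j$ with $\|\nabla v_j\|=1$ and $\|A_j(\zeta_j)v_j\|_{V_j'}\to0$. We may assume that $v_j\to v$ weakly in $H^1$ and strongly in $L^2$. By (a)--(c), $v\in V_\infty$ and $A_\infty(\zeta)v=0$, so $v=0$. Then \eqref{eq:gard} gives $\|\nabla v_j\|\to0$, a contradiction.

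Suppose that, for infinitely many $j$, $A_j$ is invertible on all of $Z$. By the maximum principle, $A_j(\zeta_0)^{-1}$ is bounded uniformly in these $j$. For any $F\in L^2(B)^2$, a weak limit of $A_j(\zeta_0)^{-1}F$ then solves $A_\infty(\zeta_0)v=F$, by (a)--(c). Thus $A_\infty(\zeta_0)$ has dense range. This is impossible, because it is Fredholm of index zero and has a nontrivial kernel.

Hence, for large $j$, the operator $A_j(\zeta)$ fails to be invertible at some $\zeta\in Z$. It too is Fredholm of index zero, so $A_j(\zeta)u=0$ for some $u\ne0$. Define $p\in L^2_0(\Omega_j)$ by $\kappa\nabla p=\cG u$. Then $\cH u+(1-\kappa)\nabla p=0$. Since $\delta\zeta^{-n}=\xi\zeta^{-n}$, these two equations say that $\zeta^{-n}(u,p)$ solves the scheme on $\Omega_j$. Its real and imaginary parts are real solutions, and at least one of them grows exponentially.
\end{proof}

\begin{remark}
The growth rate in Theorem \ref{thm:unst} is at least $c\tau^{-4/5}$ per unit time. By Theorem \ref{thm:stab}, the instability disappears on the same polygon once the time step is reduced sufficiently.
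\end{remark}

\section{Conclusions}
\label{sec:concl}

On every curvilinear polygon, the BDF2 consistent splitting scheme is stable for small time steps and attains the conjectured second order for the velocity in $H^1$ and the pressure in $L^2$. The proof needs neither the commutator estimate nor elliptic regularity. The threshold on the time step depends on the geometry and cannot be removed.

Our results concern the time discretization in two dimensions. We have not treated spatial discretizations, general Lipschitz domains, or polyhedra. At an edge of a polyhedron the wavenumber along the edge fixes a length scale, so the dilation argument of Lemma \ref{lem:sector} does not apply there.

\end{document}
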